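\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmq}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\A{{\mathcal A}}
\def\UU{{\mathcal U}}
\def\kk{{\Bbbk}}
\def\fl{\longrightarrow}
\def\vol{\operatorname{vol}}
\def\dlog{\operatorname{dlog}}
\def\eps{\varepsilon}
\def\ens#1{\left\{ #1 \right\}}

\title{On injective homomorphisms of cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

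\begin{abstract}
We study injective ring homomorphisms defined on a cluster algebra with a reddening
sequence, assuming nothing about the images of the exchangeable variables. Between cluster
algebras with principal coefficients, every such homomorphism which sends frozen variables to
frozen variables is, up to a rescaling, a rooted cluster monomorphism. For finitely generated
positively graded cluster algebras, such as those of Grassmannians and of unipotent groups,
every injective endomorphism which preserves the frozen variables is an automorphism, and over
$\Z$ there are only finitely many. For arbitrary coefficients, we describe the algebraic
closure of the image by means of a lattice.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A cluster algebra, in the sense of Fomin and Zelevinsky \cite{FZ1}, is a commutative ring
together with a family of generators produced from an initial seed by mutations. It therefore
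has two kinds of morphisms: the ring homomorphisms, and those which also respect the mutations.
The latter were formalised as \emph{cluster automorphisms} by Assem, Schiffler and Shramchenko
\cite{ASS} and as \emph{rooted cluster morphisms} by Assem, Dupont and Schiffler \cite{ADS}.
The injective rooted cluster morphisms are well understood. They are obtained by freezing
variables and passing to connected components \cite{ADS,CZ,HLY}.

It is natural to ask how much is lost by keeping only these maps. Confirming a conjecture of
Chang and Schiffler \cite{CS}, Cao, Li, Liu and Pan proved that a ring endomorphism which
sends a cluster to a cluster is a cluster automorphism \cite{CLLP}. Levitt and Yakimov proved a
rigidity theorem for quadratic Poisson tori, and used it to classify the Poisson automorphisms
of the cluster algebras of maximal unipotent subgroups \cite{LY}. In the first result the
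images of the initial variables are prescribed. In the second, the map is assumed to be
invertible and to preserve a bracket. Without such assumptions one might expect no rigidity at
all. Many cluster algebras are polynomial rings, and for these even a constant non-zero
Jacobian does not imply invertibility, as Alp\"oge's example shows (see \cite{Gao}).

In this article, we show that in two large classes it is enough to control the \emph{frozen}
variables. As in \cite{ADS}, these are not inverted. We assume that the source has a reddening
sequence, which is the case for acyclic seeds, for surfaces with boundary and for the usual
examples from Lie theory, see \cite{Keller}.

Our first main result concerns principal coefficients. We prove that an injective ring
homomorphism between two such cluster algebras, of arbitrary ranks, which sends frozen
variables to frozen variables is a rescaling followed by a rooted cluster monomorphism (Theorem
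\ref{theorem:principal}). Over $\Z$ the rescaling is a change of signs. Thus, up to signs, such
a map automatically sends cluster variables to cluster variables and commutes with mutations.

Our second main result concerns finitely generated positively graded cluster algebras. We prove
that every injective endomorphism which sends frozen variables to frozen variables is bijective,
and that there are finitely many of them up to rescalings (Theorem \ref{theorem:graded}). For
instance, a dominant polynomial self-map of the space of square matrices which preserves the
leading and the trailing principal minors is an automorphism (Corollary \ref{corol:matrices}).
No condition on the Jacobian is needed.

For arbitrary coefficients and an arbitrary target, we show that the image of an injective
homomorphism is governed by the same two operations, freezing and passing to components, as in
the category of \cite{ADS} (Theorem \ref{theorem:lattice}). In particular, a connected
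coefficient-free cluster algebra with non-singular exchange matrix has no subring isomorphic to
a coefficient-free cluster algebra of smaller positive rank with a reddening sequence. The two
main results do not extend to all coefficients, and we do not classify the injective
endomorphisms of coefficient-free cluster algebras (Example \ref{exmp:kronecker} and Problem
\ref{prob:free}).

The proofs use the logarithmic volume form of a cluster, whose importance was stressed by
Gross, Hacking and Keel \cite{GHK}, and the tropicalisation of a map which rescales this form,
as Diller and Lin did for rational surfaces \cite{DL}. The key observation is that the
coordinates of our tropical maps are \emph{concave} while their Jacobian is \emph{constant}.
Convex geometry then strongly restricts their iterates.

The plan is the following. Section \ref{section:clalg} collects the facts on cluster algebras
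which we need. In Section \ref{section:jacobian}, we prove that logarithmic Jacobians are
constant and we describe images. Section \ref{section:tropical} contains the tropical argument.
Sections \ref{section:principal} and \ref{section:graded} treat principal coefficients and
graded cluster algebras respectively, and Section \ref{section:examples} shows that the
hypotheses cannot be dropped.

\section*{Notations}

The ground ring $\kk$ is either $\Z$ or a field of characteristic zero, and $K$ is its field of
fractions. All algebras and homomorphisms are over $\kk$, so that for $\kk=\Z$ we deal with
arbitrary unital ring homomorphisms. We denote by $e_1,e_2,\ldots$ the standard basis vectors.
For a real number $a$ we set $[a]_+=\max(a,0)$, and we apply this to vectors coordinatewise.

Let $g=\sum c_au^a$ be a non-zero Laurent polynomial in $u_1,\ldots,u_N$. Its \emph{exponents}
are the $a\in\Z^N$ such that $c_a\neq 0$. For $\nu\in\R^N$ we set
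$$\nu(g)=\min\ens{\langle\nu,a\rangle \ | \ c_a\neq0}.$$
This extends to a valuation on $K(u_1,\ldots,u_N)$, which depends continuously on $\nu$. For a
fixed Laurent polynomial $g$, the function $\nu\mapsto\nu(g)$ is concave and piecewise linear.
We call $\nu$ \emph{generic} if its coordinates are linearly independent over $\Q$. The minimum
is then attained at a single exponent, called the \emph{leading exponent} of $g$ at $\nu$.

A Laurent polynomial is \emph{surrounding} if the origin lies in the interior of the convex
hull of its exponents. Equivalently, $\nu(g)<0$ for every $\nu\neq0$.

\section{Cluster algebras with reddening sequences}\label{section:clalg}

\subsection{Seeds and Laurent expansions}
All seeds are finite, skew-symmetrisable and of geometric type. A seed $\Sigma$ has a cluster
$(x_1,\ldots,x_m)$, in which $x_1,\ldots,x_n$ are exchangeable and the other variables are
frozen, and an $m\times n$ matrix with columns $b_1,\ldots,b_n$. Its upper $n\times n$ block $B$
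is the \emph{principal part}. We follow the conventions of \cite{FZ4}, so that the exchange
relations read
$$x_kx_k'=x^{[b_k]_+}+x^{[-b_k]_+}.$$
The \emph{components} of $\Sigma$, or of $B$, are those of the graph on $\ens{1,\ldots,n}$ in
which $i$ and $k$ are joined when $b_{ik}\neq0$.

The cluster algebra $\A(\Sigma)$ is the $\kk$-algebra generated by all the cluster variables,
frozen ones included. The upper cluster algebra $\UU(\Sigma)$ consists of the rational functions
which, in every cluster, are Laurent polynomials over $\kk$ in the exchangeable variables and
polynomials in the frozen ones. One has $\A(\Sigma)\subset\UU(\Sigma)$ by \cite{FZ1} and
\cite[Proposition 11.2]{FZ2}. Expressing $x_k$ in terms of $x_k'$ gives at once the following
property.

\begin{lem}\label{lem:divisibility}
Let $k\leq n$, and write an element of $\UU(\Sigma)$ as $\sum_ec_ex_k^e$, where the $c_e$ do not
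involve $x_k$. If $e<0$, then $c_e$ is divisible by $(x^{[b_k]_+}+x^{[-b_k]_+})^{-e}$ in
$\kk[x_1^{\pm1},\ldots,x_n^{\pm1},x_{n+1},\ldots,x_m]$. \qed
\end{lem}

The seed has \emph{principal coefficients} if $m=2n$ and the lower block of its matrix is the
identity $I$. We then write $y_i=x_{n+i}$ and $\A_\bullet(B)=\A(\Sigma)$.

We shall use the following results of \cite{FZ4,GHKK}. Every exchangeable cluster variable can
be written as
\begin{equation}\label{eq:separation}
x^gF(x^{b_1},\ldots,x^{b_n}),
\end{equation}
where $g\in\Z^m$ and $F(t_1,\ldots,t_n)$ is a polynomial with non-negative integer coefficients
and constant term $1$. The polynomial $F$ and the \emph{$g$-vector} $(g_1,\ldots,g_n)$ depend
only on $B$ and on the sequence of mutations. For principal coefficients, the remaining
coordinates of $g$ vanish. Moreover,
\begin{equation}\label{eq:onewall}
F(0,\ldots,0,t_k,0,\ldots,0)=(1+t_k)^{[-g_k]_+}.
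\end{equation}
Indeed, by \cite{GHKK} the cluster variable with principal coefficients is the theta function
attached to its $g$-vector, and modulo the $y_j$ with $j\neq k$ the scattering diagram is
reduced to its $k$-th initial wall.

\subsection{Reddening seeds}
\begin{defi}[Reddening seed]
The matrix $B$, or a seed with principal part $B$, is \emph{reddening} if some sequence of
mutations transforms $\binom BI$ into a matrix whose lower block has no positive entry.
\end{defi}

In this case, after a renumbering, the final matrix is $\binom B{-I}$ and the final exchangeable
variables have $g$-vectors $-e_1,\ldots,-e_n$. This follows from sign-coherence \cite{GHKK} and
tropical duality \cite{NZ}, see also \cite[Proposition 2.10]{BDP}. We denote these variables by
$x_1^-,\ldots,x_n^-$. By \eqref{eq:separation}, the Laurent polynomial $x_i^-$ has an exponent
whose first $n$ coordinates form the vector $-e_i$.

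Running the sequence backwards and changing all signs, one sees that $-B$ is reddening as well.
Since mutations in distinct components commute, $B$ is reddening if and only if each of its
components is.

\begin{lem}\label{lem:theta}
If $\Sigma$ is reddening, then $\A(\Sigma)[x_{n+1}^{-1},\ldots,x_m^{-1}]$ contains a
surrounding Laurent polynomial in $x_1,\ldots,x_m$.
\end{lem}
\begin{proof}
Let $\theta=\sum_{i\leq n}(x_i+x_i^-)+\sum_{j>n}(x_j+x_j^{-1})$. All coefficients are positive,
so that there is no cancellation. Assume that $\nu(\theta)\geq0$. The second sum gives
$\nu_j=0$ for $j>n$. The first one then gives $\nu_i\geq0$ and $-\nu_i\geq0$ for $i\leq n$.
\end{proof}

\subsection{Dilations and rooted cluster monomorphisms}
\begin{defi}[Dilation]
A \emph{dilation} is a homomorphism given by $x_i\mapsto\lambda_ix_i$, where
$\lambda\in(\kk^\times)^m$ satisfies $\lambda_j=1$ for $j>n$ and $\lambda^{b_k}=1$ for
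$k\leq n$.
\end{defi}

By \eqref{eq:separation}, a dilation multiplies each cluster variable by a unit of $\kk$
(compare \cite[\S5.1]{LS}). For $\kk=\Z$, there are at most $2^n$ dilations.

\begin{lem}\label{lem:dilation}
Let $\Sigma$ be reddening and let $R$ be an algebra with
$\A(\Sigma)\subset R\subset\UU(\Sigma)$. Let $f$ be an endomorphism of $R$ which fixes the
frozen variables and satisfies $f(x_i)=\lambda_ix_i$ with $\lambda_i\in K^\times$. Then $f$ is a
dilation, and it is bijective.
\end{lem}
\begin{proof}
We have $\lambda_i\in\kk$. Let $a\neq0$ be the coefficient in $x_i^-$ of a monomial whose
exchangeable part is $x_i^{-1}$. The corresponding coefficient of $f^r(x_i^-)$ is
$a\lambda_i^{-r}$. It belongs to $\kk$ for all $r\geq 0$, whence $\lambda_i\in\kk^\times$. By
Lemma \ref{lem:divisibility} applied to $f(x_k')$, the Laurent polynomial $1+x^{b_k}$ divides
$1+\lambda^{b_k}x^{b_k}$. If $b_k\neq0$ this forces $\lambda^{b_k}=1$, and if $b_k=0$ this
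equality is trivial. Thus $f$ is a dilation.

If $\kk=\Z$, then $f^2$ is the identity. If $\kk$ is a field, the elements of $R$ whose
exponents lie in a given finite set form a finite dimensional space. The injective map $f$
preserves this space and is therefore bijective on it.
\end{proof}

Finally, a \emph{rooted cluster monomorphism} $\A(\Sigma)\fl\A(\Sigma')$ is an injective
homomorphism which sends the initial cluster into the initial cluster, sends exchangeable initial
variables to exchangeable ones, and commutes with all sequences of mutations. For $\kk=\Z$,
these are the monomorphisms of the category introduced in \cite{ADS}, see \cite[\S4]{ADS}.

\section{Images of injective homomorphisms}\label{section:jacobian}

\subsection{The logarithmic Jacobian}
We write $\dlog h=dh/h$, and we identify a vector $a\in\Z^N$ with the differential form
$\dlog u^a$. A form is \emph{constant} if it is a $K$-linear combination of products of the
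$\dlog u_j$.

\begin{prop}\label{prop:jacobian}
Let $h_1,\ldots,h_m\in K[u_1^{\pm1},\ldots,u_N^{\pm1}]$ be algebraically independent, with
$m\geq1$. Assume that $\theta(h_1,\ldots,h_m)$ is a Laurent polynomial for some surrounding
$\theta\in K[x_1^{\pm1},\ldots,x_m^{\pm1}]$. Set
$\omega=\dlog h_1\wedge\cdots\wedge\dlog h_m$.
\begin{enumerate}
\item The form $\omega$ is constant and non-zero. If $a_1,\ldots,a_m$ are the leading exponents
of $h_1,\ldots,h_m$ at any generic $\nu$, then $\omega=a_1\wedge\cdots\wedge a_m$.
\item Let $L=\ens{a\in\Z^N \ | \ a\wedge\omega=0}$, which is the saturated lattice of rank $m$
containing the $a_i$. A Laurent polynomial is algebraic over $K(h_1,\ldots,h_m)$ if and only if
all its exponents lie in $L$.
\item Let $\phi(\nu)=(\nu(h_1),\ldots,\nu(h_m))$. For every $\nu\in\R^N$ and every non-zero
Laurent polynomial $g$ in $m$ variables, we have $\nu(g(h_1,\ldots,h_m))=\phi(\nu)(g)$.
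\end{enumerate}
\end{prop}
\begin{proof}
(1) We first show that the coefficients of $\omega$ are Laurent polynomials. Let $P$ be an
irreducible Laurent polynomial, let $v$ be the order of vanishing along $P$ and let $\mathcal O$
be the valuation ring of $v$. If all the $v(h_i)$ vanish, then $\omega$ has no pole along $P$.
Otherwise, a change of basis of $\Z^m$ replaces the $h_i$ by Laurent monomials
$G_1,\ldots,G_m$ in the $h_i$ such that $v(G_1)=e>0$ and $v(G_i)=0$ for $i\geq2$. This changes
$\omega$ at most by a sign. Write
$$\theta(h_1,\ldots,h_m)=\sum_{j\geq j_0}G_1^j\,\theta_j(G_2,\ldots,G_m),$$
where the $\theta_j$ are Laurent polynomials and $\theta_{j_0}\neq0$. Since $\theta$ is
surrounding, $j_0<0$. The left-hand side lies in $\mathcal O$, so that
$\theta_{j_0}(G_2,\ldots,G_m)$ vanishes in the residue field. This is impossible if $m=1$. If
$m\geq2$, the residues of $G_2,\ldots,G_m$ are algebraically dependent over $K$. As the
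characteristic is zero, the product of their differentials vanishes. This means that
$$\dlog G_2\wedge\cdots\wedge\dlog G_m=P\eta+dP\wedge\eta'$$
for some forms $\eta,\eta'$ with coefficients in $\mathcal O$. Since
$\dlog G_1-e\,dP/P$ also has coefficients in $\mathcal O$, the form $\omega$ has no pole along
$P$.

Now let $\nu$ be generic. The coefficient of $\dlog u_j$ in $\dlog h_i$ is the $j$-th coordinate
of $a_i$ plus a function of positive valuation. Hence each coefficient $J$ of $\omega$ is the
corresponding coefficient of $a_1\wedge\cdots\wedge a_m$ plus a function of positive valuation.
In particular, every exponent $a$ of the Laurent polynomial $J$ satisfies
$\langle\nu,a\rangle\geq0$ for all generic $\nu$, whence $a=0$. Thus
$\omega=a_1\wedge\cdots\wedge a_m$. It is non-zero because the $h_i$ are algebraically
independent.

(2) The Laurent polynomial $g=\sum c_au^a$ is algebraic over $K(h_1,\ldots,h_m)$ if and only if
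$dg\wedge\omega=0$. Now $dg\wedge\omega=\sum c_au^a\,(a\wedge\omega)$, and the forms
$a\wedge\omega$ are constant.

(3) If $\nu$ is generic, then $a_1,\ldots,a_m$ are linearly independent, so that distinct
Laurent monomials in the $h_i$ have distinct valuations. The formula follows in this case, and
in general by continuity.
\end{proof}

\subsection{The lattice of a homomorphism}
In \cite{ADS}, a frozen variable may be sent to an exchangeable one. We allow this in the
following statement.

\begin{theorem}\label{theorem:lattice}
Let $\Sigma$ be a reddening seed with $m\geq1$ variables, and let $\Sigma'$ be any seed, with
cluster $(u_1,\ldots,u_N)$ and columns $b'_k$. Let $f:\A(\Sigma)\fl\UU(\Sigma')$ be an injective
homomorphism which sends each frozen variable to a monomial in $u_1,\ldots,u_N$. Let $\Sigma''$
be obtained from $\Sigma'$ by freezing the variables which occur in these monomials. Then there
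is a saturated lattice $L\subset\Z^N$ of rank $m$ with the following properties.
\begin{enumerate}
\item A Laurent polynomial in $u_1,\ldots,u_N$ is algebraic over the image of $f$ if and only
if its exponents lie in $L$.
\item If $u_k$ is exchangeable in $\Sigma''$ and the $k$-th coordinate is not identically zero
on $L$, then $b'_k\in L$.
\end{enumerate}
In particular, the exchangeable variables of $\Sigma''$ which occur in the image of $f$ form a
union of components of $\Sigma''$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:theta}, Proposition \ref{prop:jacobian} applies to $h_i=f(x_i)$. This gives
$\omega$, $L$ and (1).

Let $k$ be as in (2) and set $b=b'_k$. We may assume that $b\neq0$. Write
$\omega=\dlog u_k\wedge\alpha+\beta$, where $\alpha$ and $\beta$ are constant forms which do not
involve $\dlog u_k$. Then $\alpha$ is a non-zero multiple of the exterior product of a basis of
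$L\cap\ens{a_k=0}$. The exchange relation gives
$$\dlog u_k=-\dlog u_k'+[-b]_++\frac{u^b}{1+u^b}\,b.$$
The images of the frozen variables are also monomials in the cluster of $\mu_k(\Sigma')$. By
Proposition \ref{prop:jacobian}, the form $\omega$ is therefore constant in this cluster too.
Since $u^b/(1+u^b)$ is not constant, we get $b\wedge\alpha=0$, whence $b\in L$.

Finally, $L$ is spanned over $\Q$ by exponents of elements of the image. Thus $u_k$ occurs in
the image if and only if the $k$-th coordinate is not identically zero on $L$. By (2), this
property passes from an exchangeable variable of $\Sigma''$ to its neighbours.
\end{proof}

\begin{corol}
Let $\Sigma$ and $\Sigma'$ be coefficient-free seeds with $n\geq1$ and $n'$ variables. Assume
that $\Sigma$ is reddening and that $\Sigma'$ is connected, with matrix $B'$. If there is an
injective homomorphism $\A(\Sigma)\fl\UU(\Sigma')$, then
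$\operatorname{rank}B'\leq n\leq n'$. In particular, $n=n'$ if $\det B'\neq0$.
\end{corol}
\begin{proof}
The lattice $L$ has rank $n\geq1$. By connectedness, it contains all the columns of $B'$.
\end{proof}

\section{Tropical maps of endomorphisms}\label{section:tropical}

In this section, $S$ is a $\kk$-subalgebra of $K[x_1^{\pm1},\ldots,x_m^{\pm1}]$, with $m\geq 1$,
which contains $x_1,\ldots,x_m$ and a surrounding element $\theta$.

\subsection{Change of variables}
\begin{defi}[Tropical map]
The \emph{tropical map} of an injective endomorphism $f$ of $S$ is
$$\phi_f:\R^m\fl\R^m,\qquad \nu\longmapsto\big(\nu(f(x_1)),\ldots,\nu(f(x_m))\big).$$
\end{defi}

This map is continuous, has concave coordinates and is linear on each cone of a finite complete
fan. By Proposition \ref{prop:jacobian}, its determinant is the same non-zero integer $c(f)$ on
all the maximal cones, and
\begin{equation}\label{eq:pullback}
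\nu(f(g))=\phi_f(\nu)(g)\qquad\text{for all non-zero } g\in S.
\end{equation}
It follows that $\phi_{f\circ f'}=\phi_{f'}\circ\phi_f$. In particular, all the iterates of
$\phi_f$ have concave coordinates.

The map $\phi_f$ is positively homogeneous and vanishes only at the origin, so that it is
proper and has a topological degree. All its local determinants have the same sign. Hence almost
every point has the same number $w(f)\geq1$ of preimages, and for every integrable function
$\psi$ we have
\begin{equation}\label{eq:change}
\int_{\R^m}\psi\circ\phi_f=\frac{w(f)}{|c(f)|}\int_{\R^m}\psi.
\end{equation}

\begin{lem}\label{lem:convex}
\begin{enumerate}
\item Let $\psi$ be a concave function with $|\psi|\leq M$ on a closed ball of radius $\rho$.
On the concentric ball of radius $\rho/2$, we have $\|\nabla\psi\|\leq4M/\rho$ wherever $\psi$
is differentiable.
\item Let $C\subset\R^m$ be a compact convex set with non-empty interior. Let
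$\psi:C\fl[-M,M]^m$ be a piecewise affine map with concave coordinates, all of whose pieces have
determinant $\pm\delta$, with $\delta>0$. Then $\delta\vol(C)\leq(8mM)^m$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By concavity, a step of length $\rho/2$ in the direction opposite to the gradient decreases
$\psi$ by at least $\|\nabla\psi\|\rho/2$. This quantity is therefore at most $2M$.

(2) The product $\delta\vol(C)$ is invariant under affine changes of coordinates in the source.
By John's theorem \cite{John}, we may thus assume that $C$ contains the unit ball and is
contained in the ball of radius $m$. Then $\vol(C)\leq(2m)^m$, while (1) and Hadamard's
inequality give $\delta\leq(4M)^m$.
\end{proof}

\begin{prop}\label{prop:degree}
We have $w(f)=1$ for every injective endomorphism $f$ of $S$.
\end{prop}
\begin{proof}
Since $\theta$ is surrounding, the set $\Pi=\ens{\nu \ | \ \nu(\theta)\geq-1}$ is a compact
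convex neighbourhood of the origin. Choose $M$ such that $\Pi\subset[-M,M]^m$. For $r\geq0$,
equation \eqref{eq:pullback} gives
\begin{equation}\label{eq:polar}
\Pi_r:=(\phi_f^r)^{-1}(\Pi)=\ens{\nu \ | \ \nu(f^r(\theta))\geq-1}.
\end{equation}
Hence $\Pi_r$ is also a convex neighbourhood of the origin, and it is compact because $\phi_f$
is proper. We apply Lemma \ref{lem:convex}(2) to $\phi_f^r:\Pi_r\fl[-M,M]^m$. Together with
\eqref{eq:change}, this gives
$$w(f)^r\vol(\Pi)=|c(f)|^r\vol(\Pi_r)\leq(8mM)^m$$
for all $r$. Therefore $w(f)=1$.
\end{proof}

\subsection{A rigidity property}
\begin{prop}\label{prop:rigidity}
Let $f$ be an injective endomorphism of $S$. If $\phi_f$ is the identity on some non-empty open
set, then $f(x_i)=\lambda_ix_i$ with $\lambda_i\in K^\times$ for all $i$.
\end{prop}
\begin{proof}
Set $\phi=\phi_f$. We have $c(f)=1$. By Proposition \ref{prop:degree} and \eqref{eq:change}, the
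map $\phi$ preserves the Lebesgue measure. Moreover $e_i$ is an exponent of $f(x_i)$, so that
\begin{equation}\label{eq:monotone}
\phi(\nu)_i\leq\nu_i\qquad\text{for all } \nu\in\R^m\text{ and all } i.
\end{equation}

We keep the notation \eqref{eq:polar}. By homogeneity, $\Pi$ contains a ball $O$ of fixed
points of $\phi$, and then $O\subset\Pi_r$ for every $r$. The volume of the convex hull of $O$
and of a point tends to infinity with this point. Since the $\Pi_r$ are convex and all have the
same volume, their union $W=\bigcup_{r\geq0}\Pi_r$ is bounded.

We have $\phi^{-1}(W)\subset W$, and these two sets have the same finite measure, so that they
differ by a null set. Let $s(\nu)=\nu_1+\cdots+\nu_m$. Then
$$\int_Ws\circ\phi=\int_{\phi^{-1}(W)}s\circ\phi=\int_Ws.$$
In view of \eqref{eq:monotone}, this shows that $\phi$ is the identity almost everywhere on $W$.
As $W$ is a neighbourhood of the origin, $\phi$ is the identity by continuity and homogeneity.
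Thus every exponent $a$ of $f(x_i)$ satisfies $\langle\nu,a\rangle\geq\nu_i$ for all $\nu$, that
is, $a=e_i$.
\end{proof}

\section{Cluster algebras with principal coefficients}\label{section:principal}

\subsection{The standard monomorphisms}\label{ssection:standard}
Let $B$ be a reddening $n\times n$ matrix. Let $\eps=(\eps_1,\ldots,\eps_n)$ be a family of signs
which is constant on the components of $B$, and set $\eps B=(\eps_ib_{ik})$. This matrix is again
reddening. In the initial seed of $\A_\bullet(B)$, apply a reddening sequence to each component
on which $\eps=-1$. We obtain a seed $\Sigma^\eps$ of $\A_\bullet(B)$, whose exchangeable
variables are
$$z_i=\begin{cases}x_i&\text{if }\eps_i=1,\\ x_i^-&\text{if }\eps_i=-1.\end{cases}$$
Its matrix becomes $\binom{\eps B}I$ when one changes the signs of the columns in these
components, and this change affects no exchange relation in any seed. Thus $\A_\bullet(B)$ is
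also the cluster algebra with principal coefficients attached to $\eps B$, with initial cluster
$(z,y)$.

Let now $B'$ be a block diagonal exchange matrix with first block $\eps B$. Denote by $u_i$ and
$v_i$ the initial exchangeable and frozen variables of $\A_\bullet(B')$. The assignments
$z_i\mapsto u_i$ and $y_i\mapsto v_i$ define a rooted cluster monomorphism
$$j_\eps:\A(\Sigma^\eps)=\A_\bullet(B)\fl\A_\bullet(B').$$

\subsection{Classification of the injective homomorphisms}
\begin{theorem}\label{theorem:principal}
Let $B$ and $B'$ be skew-symmetrisable matrices of sizes $n$ and $n'$, with $B$ reddening. Let
$f:\A_\bullet(B)\fl\A_\bullet(B')$ be an injective homomorphism which sends frozen variables to
frozen variables, numbered so that $f(y_i)=v_i$. Then there is a family of signs $\eps$,
constant on the components of $B$, such that $B'$ is block diagonal with first block $\eps B$,
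and
$$f=j_\eps\circ\delta$$
for some dilation $\delta$ of $\A(\Sigma^\eps)$. In particular, up to units of $\kk$, the map $f$
sends cluster variables to cluster variables and clusters into clusters, and it commutes with
mutations.
\end{theorem}
\begin{proof}
We may assume that $n\geq 1$. By Lemma \ref{lem:theta}, Proposition \ref{prop:jacobian} applies
to the images of $x_1,\ldots,x_n,y_1,\ldots,y_n$. Set $\hat y_k=y_k\prod_ix_i^{b_{ik}}$ and
$\hat v_k=v_k\prod_iu_i^{b'_{ik}}$. By \eqref{eq:separation}, we have
\begin{equation}\label{eq:red}
x_ix_i^-=F_i(\hat y_1,\ldots,\hat y_n).
\end{equation}
By \eqref{eq:onewall}, the restriction of $F_i$ to the $k$-th coordinate axis is $1+t_k$ if
$i=k$, and is $1$ otherwise.

\emph{Step 1: reduction modulo all the frozen variables.} Let $\nu_0$ give weight $0$ to the
$u_j$ and weight $1$ to the $v_j$. It is non-negative on $\A_\bullet(B')$. By Proposition
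\ref{prop:jacobian}(3), the valuation $\mu=\phi(\nu_0)$ is therefore non-negative on
$\A_\bullet(B)$. Since $x_i^{-1}$ is a monomial of $x_i^-$, we get $\mu(x_i)\geq0$ and
$-\mu(x_i)\geq\mu(x_i^-)\geq0$. Hence $\nu_0(f(x_i))=0$.

Let $\rho_0$ be the specialisation of all the $v_j$ to $0$. We have just shown that
$\rho_0f(x_i)\neq0$, so that we may apply $\rho_0f$ to \eqref{eq:red}. This gives
$\rho_0f(x_i)\,\rho_0f(x_i^-)=1$, whence
$$\rho_0f(x_i)=\lambda_iu^{a_i},\qquad \rho_0f(x_i^-)=\lambda_i^{-1}u^{-a_i}$$
for some $\lambda_i\in\kk^\times$ and $a_i\in\Z^{n'}$. At a generic $\nu$ close to $\nu_0$, the
leading exponent of $f(x_i)$ is $(a_i,0)$. In particular $a_i\neq0$, by Proposition
\ref{prop:jacobian}(1).

\emph{Step 2: reduction modulo all the frozen variables but one.} For $k\leq n'$, let $\rho_k$
be the specialisation to $0$ of the $v_j$ with $j\neq k$. It takes its values in
$\kk[u_1^{\pm1},\ldots,u_{n'}^{\pm1},v_k]$. By Lemma \ref{lem:divisibility}, in any element of
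$\rho_k(\A_\bullet(B'))$, the coefficient of $u_k^e$ is divisible by $(1+\hat v_k)^{-e}$ when
$e<0$. Since $\rho_kf(x_i)\neq0$ for all $i$, we may apply $\rho_kf$ to \eqref{eq:red}.

For $i\neq k$, we get $\rho_kf(x_i)\,\rho_kf(x_i^-)=1$. The two factors are units, so that they
do not involve $v_k$ and are equal to $\lambda_iu^{a_i}$ and to its inverse. By the divisibility
property, neither has a negative exponent in $u_k$. This holds for all $k\neq i$, and therefore
$a_i=\eps_ie_i$ for some non-zero integer $\eps_i$.

For $i=k\leq n$, using $b_{kk}=0$, we now get
$$\rho_kf(x_k)\,\rho_kf(x_k^-)=1+v_k\prod_{i\leq n}(\lambda_iu_i^{\eps_i})^{b_{ik}}.$$
The right-hand side does not involve $u_k$. Hence both factors are homogeneous in $u_k$, and by
Step 1 their degrees are $\eps_k$ and $-\eps_k$. One of them, and thus the right-hand side, is
divisible by $(1+\hat v_k)^{|\eps_k|}$. We compare degrees and constant terms as polynomials in
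$v_k$. It follows that $|\eps_k|=1$ and that the right-hand side equals $1+\hat v_k$. In other
words, for $k\leq n$,
$$b'_{ik}=\eps_ib_{ik}\quad\text{if } i\leq n,\qquad b'_{ik}=0\quad\text{if } i>n.$$
Since $B$ and $B'$ are skew-symmetrisable, this implies that $\eps_i=\eps_k$ whenever
$b_{ik}\neq0$, and that $B'$ is block diagonal with first block $\eps B$.

\emph{Step 3: reduction to an endomorphism.} By Steps 1 and 2, the lattice $L$ of Proposition
\ref{prop:jacobian}(2) is spanned by the exponents of $u_1,\ldots,u_n,v_1,\ldots,v_n$. Thus only
these variables occur in the image of $f$. The specialisation to $1$ of the $u_j$ and $v_j$ with
$j>n$ therefore fixes this image pointwise. On the other hand, it fixes the cluster variables of
the first block of $B'$ and sends the other ones to integers, so that it maps $\A_\bullet(B')$
onto the image of $j_\eps$. Consequently $f=j_\eps\circ\delta$, where $\delta$ is an injective
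endomorphism of $\A(\Sigma^\eps)$ fixing the $y_i$.

\emph{Step 4: rigidity.} We work in the cluster $(z,y)$. Since $\eps B$ is reddening, Lemma
\ref{lem:theta} shows that Section \ref{section:tropical} applies to
$S=\A(\Sigma^\eps)[y_1^{-1},\ldots,y_n^{-1}]$, to which $\delta$ extends. By Step 1, the Laurent
polynomial $\delta(z_i)$ is the sum of $\lambda_i^{\eps_i}z_i$ and of terms of positive degree in
$y$. Hence $\phi_\delta$ is the identity near the point which gives weight $0$ to the $z_i$ and
weight $1$ to the $y_i$. By Proposition \ref{prop:rigidity} and Lemma \ref{lem:dilation}, the map
$\delta$ is a dilation.
\end{proof}

\begin{corol}
Let $B$ be reddening and let $B'$ have the same size as $B$. Every injective homomorphism
$\A_\bullet(B)\fl\A_\bullet(B')$ which sends frozen variables to frozen variables is an
isomorphism. Such a homomorphism exists if and only if $B'$ is obtained from $B$ by a renumbering
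and by changing the signs of some components. \qed
\end{corol}

Additional frozen variables do not create new endomorphisms.

\begin{corol}
Let $\Sigma$ be a reddening seed whose principal part $B$ has no zero column, and assume that $n$
of the frozen rows of its matrix form the identity matrix. Then every injective endomorphism of
$\A(\Sigma)$ which fixes the frozen variables is a dilation.
\end{corol}
\begin{proof}
Let $y_1,\ldots,y_n$ correspond to these rows. Let $D$ be the polynomial ring over $\kk$ in the
remaining frozen variables and let $K'$ be its field of fractions. By \eqref{eq:separation}, the
algebra $\A(\Sigma)\otimes_DK'$ is the cluster algebra $\A_\bullet(B)$ over $K'$, whose frozen
variables are non-zero scalar multiples of the $y_i$. We apply Theorem \ref{theorem:principal}
over $K'$ to the given endomorphism $f$. The equality $\eps B=B$ forces all the signs to be
positive, so that $f(x_i)=\lambda_ix_i$ with $\lambda_i\in K'$, and necessarily $\lambda_i\in D$.
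Let $a\in D\setminus\ens0$ be the coefficient of $x_i^{-1}$ in $x_i^-$. Considering
$f^r(x_i^-)$, we get $a\lambda_i^{-r}\in D$ for all $r\geq0$. Thus
$\lambda_i\in D^\times=\kk^\times$, and Lemma \ref{lem:dilation} applies.
\end{proof}

\section{Positively graded cluster algebras}\label{section:graded}

In this section, $\Sigma$ is a seed and $R$ is any algebra such that
$\A(\Sigma)\subset R\subset\UU(\Sigma)$.

\subsection{Conical algebras}
\begin{defi}[Conical algebra]
The algebra $R$ is \emph{conical} if the closed convex cone
$$G(R)=\ens{\nu\in\R^m \ | \ \nu(g)\geq0\text{ for all non-zero } g\in R}$$
has non-empty interior.
\end{defi}

\begin{rmq}\label{rmq:graded}
Grade the Laurent polynomials by giving a degree $d_i$ to each $x_i$. Assume that $R$, possibly
after extending the scalars to a field, is generated by finitely many homogeneous elements of
positive degree. Then $R$ is conical. Indeed, every $\nu$ close to $(d_1,\ldots,d_m)$ is positive
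on the generators, and the cone $G(R)$ is not affected by an extension of scalars.
\end{rmq}

\begin{theorem}\label{theorem:graded}
Assume that $\Sigma$ is reddening and that $R$ is conical. Let $E$ be the set of injective
endomorphisms of $R$ which send frozen variables to frozen variables. Then every element of $E$
is an automorphism, and the dilations which belong to $E$ form a subgroup of finite index. In
particular, $E$ is a finite group if $\kk=\Z$.
\end{theorem}
\begin{proof}
Each $f\in E$ permutes the frozen variables, and thus extends to
$S=R[x_{n+1}^{-1},\ldots,x_m^{-1}]$. By Lemma \ref{lem:theta}, Section \ref{section:tropical}
applies to $S$. Consider the convex set
$$C=\ens{\nu\in G(R) \ | \ \nu_j\leq1\text{ for all } j>n}.$$
It has non-empty interior because $R$ is conical. It is also bounded. Indeed, all the
coordinates are non-negative on $C$, and for $i\leq n$ the inequality $\nu(x_i^-)\geq0$ bounds
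$\nu_i$ from above by a linear form in $\nu_{n+1},\ldots,\nu_m$.

Let $f\in E$. By \eqref{eq:pullback}, the map $\phi_f$ preserves $G(R)$. It permutes the last
$m-n$ coordinates, whence $\phi_f(C)\subset C$. The coordinates of $\phi_f$ are thus concave
functions on $C$ which are bounded independently of $f$. By Lemma \ref{lem:convex}(1), there is
a ball $O\subset C$ on which their gradients are bounded independently of $f$. These gradients
are exponents, hence integer vectors. On $O$, each coordinate of $\phi_f$ is therefore the minimum
of some linear forms taken from a fixed finite set. We conclude that there are only finitely many
maps $\phi_f|_O$ with $f\in E$.

Given $f\in E$, we can thus find $r\geq0$ and $s\geq1$ such that $\phi_f^{r+s}$ and $\phi_f^r$
agree on $O$. Then $\phi_f^s$ is the identity on $\phi_f^r(O)$, which has non-empty interior. By
Proposition \ref{prop:rigidity}, the map $f^s$ multiplies each $x_i$ by a scalar. Since it
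permutes the frozen variables, it fixes them. By Lemma \ref{lem:dilation}, the map $f^s$ is
bijective, and hence so is $f$. Thus $E$ is a group.

Finally, let $f,f'\in E$ be such that $\phi_f$ and $\phi_{f'}$ agree on $O$, and write
$f'=f\circ\delta$. Then $\phi_{f'}=\phi_\delta\circ\phi_f$, so that $\phi_\delta$ is the identity
on $\phi_f(O)$. As above, $\delta$ is a dilation. Hence the dilations have finitely many cosets
in $E$.
\end{proof}

\subsection{Examples from Lie theory}
The homogeneous coordinate ring of a Grassmannian is a cluster algebra whose frozen variables
are the cyclically consecutive Pl\"ucker coordinates \cite{Scott}, and it has a reddening
sequence \cite{MS}. For an element $w$ of the Weyl group of a symmetric Kac--Moody group, the
coordinate ring of the unipotent group $N(w)$ is a polynomial ring. It is a cluster algebra with
non-inverted frozen variables, and it has a reddening sequence \cite{GLS}, see also
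\cite[\S4.1]{Keller}. In both cases, Remark \ref{rmq:graded} applies, using respectively the
usual degree and the height of weights.

\begin{corol}\label{corol:lie}
Let $X$ be the affine cone over a complex Grassmannian, or a unipotent group $N(w)$ as above.
Every dominant morphism $X\fl X$ which preserves the frozen variables is an automorphism. Up to
dilations, there are only finitely many such morphisms. \qed
\end{corol}

The group of block matrices $\left(\begin{smallmatrix}I&Z\\0&I\end{smallmatrix}\right)$ in
$\mathrm{SL}_{2p}(\CC)$ is of the form $N(w)$. Its frozen variables are, up to sign, the leading
and the trailing principal minors of $Z$. We thus obtain a statement in which cluster algebras do
not appear.

\begin{corol}\label{corol:matrices}
A dominant polynomial map from the space of complex $p\times p$ matrices to itself which
preserves each of the $2p-1$ leading and trailing principal minors has a polynomial inverse. \qed
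\end{corol}

\section{Limits of rigidity}\label{section:examples}

We take $\kk=\Z$. Injectivity is clearly needed in our results, since the specialisation of all
the initial exchangeable variables to $1$ is an endomorphism fixing the frozen ones. The next
three examples deal with the other hypotheses.

\begin{exmp}
The frozen variables have to be preserved. In rank one, the cluster algebra with principal
coefficients is $\Z[x,x']$, with $y=xx'-1$. The endomorphism given by $x\mapsto x$ and
$x'\mapsto x'(1-y+y^2)$ sends $y$ to $y^3$. It is injective but not surjective.
\end{exmp}

\begin{exmp}
The reddening sequence is needed. Let
$$B=\left[\begin{array}{rrr}0&2&-2\\-2&0&2\\2&-2&0\end{array}\right]$$
be the matrix of the once-punctured torus. Give degree $1$ to the $x_i$ and degree $0$ to the
$y_i$. Since every mutation changes $B$ into $-B$, all the exchangeable variables of
$\A_\bullet(B)$ are homogeneous of degree $1$. The substitution $x_i\mapsto(1+x_1)x_i$,
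$y_i\mapsto y_i$ therefore multiplies each of them by $1+x_1$, and defines an injective
endomorphism of $\A_\bullet(B)$. It is not surjective, because setting $x_1=-1$ sends its image
into $\Z[y_1,y_2,y_3]$. Its logarithmic Jacobian is $(1+2x_1)/(1+x_1)$, which is not constant.
\end{exmp}

\begin{exmp}\label{exmp:kronecker}
Some assumption on the coefficients is needed. Let $\A$ be the coefficient-free cluster algebra
of the Kronecker quiver, with exchange relations $x_{j-1}x_{j+1}=x_j^2+1$. The element
$z=x_0x_3-x_1x_2$ satisfies $zx_j=x_{j-1}+x_{j+1}$, see \cite{SZ}, so that
$$\A=\Z[x_0,x_1,z]/(x_0^2-zx_0x_1+x_1^2+1).$$
This is a family of Pell conics, and we consider the cubing map on it (see \cite{DP} for related
\'etale endomorphisms of affine surfaces). Set $t=2x_0-zx_1$ and
$$f(x_0)=(t^2+1)x_0+t,\qquad f(x_1)=(t^2+1)x_1,\qquad f(z)=z.$$
This defines an endomorphism of $\A$, because the image of $x_0^2-zx_0x_1+x_1^2$ is
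$$-(t^2+1)^2+t^2(t^2+1)+t^2=-1.$$
We have $(z^2-4)x_1^2=t^2+4$, so that the fraction field of $\A$ is a quadratic extension of the
purely transcendental field $\Q(t,z)$. Since $f(t)=t^3+3t$, the map $f$ is injective and induces
a field extension of degree $3$. Hence it is not surjective.
\end{exmp}

Theorem \ref{theorem:lattice} and Proposition \ref{prop:degree} still apply in the last example,
but they do not decide the following question.

\begin{prob}\label{prob:free}
Which coefficient-free cluster algebras with a reddening sequence admit an injective
endomorphism that is not surjective? In particular, does this happen for a generalised Kronecker
quiver with at least three arrows?
\end{prob}

\end{document}
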